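\documentclass[seceq]{ptptex}
\usepackage{amsmath,amssymb,bbm}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle#1|}
\def\ave#1{\langle#1\rangle}
\def\tr{{\rm tr}\,}
\def\Tr{{\rm Tr}\,}
\def\Ad{{\rm Ad}}
\def\one{\mathbbm{1}}
\def\E{\mathbb{E}}
\def\T{\mathbb{T}}
\def\D{\mathbb{D}}
\def\cA{{\cal A}}
\def\cG{{\cal G}}
\def\cW{{\cal W}}
\def\cM{{\cal M}}
\def\Ci{C_{\rm int}}
\def\Di{D_{\rm int}}

\title{Golden rule for quantum Loschmidt echoes\\ in interacting spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{
Prosen, Seligman and \v Znidari\v c expressed fidelity and purity fidelity, to second order in the perturbation strength $\delta$, through integrated time correlations of the perturbation. Assuming that all higher correlations factorize, they predicted exponential decay on the time scale $\delta^{-2}$ for mixing dynamics. We prove that their formulae exponentiate, with no assumption on correlations, in a class of interacting many-body systems: dual-unitary Floquet chains with arbitrarily weak quenched disorder and a static perturbation on every site. The logarithm of the mean fidelity per site equals its linear response value up to ${\cal O}((\delta^2t)^{3/2})$. This holds in the thermodynamic limit for all $t\le c/\delta^2$, a fixed fraction of the saturation time, where fidelity is already exponentially small in the length $L$. The same is true of the purity fidelity of two weakly coupled chains. For self-dual kicked Ising chains the laws $e^{-L\delta^2t}$ and $e^{-2L\delta^2t}$ have asymptotically exact exponents throughout this range.
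}

\begin{document}
\maketitle

\section{Introduction}

Loschmidt objected to Boltzmann that a gas whose velocities are reversed must retrace its history. Every actual reversal is imperfect. Peres \cite{Peres} proposed to measure the quantum effect of the imperfection by the fidelity $F(t)$, the squared overlap of two states evolved from a common initial state by slightly different dynamics. Semiclassical and random matrix arguments later identified a Lyapunov regime \cite{JP} and a golden rule regime \cite{JSB} of its decay; see Ref.~\cite{review} for a survey.

Prosen, Seligman and \v Znidari\v c \cite{PSZ}, building on Ref.~\cite{Prosen}, based a general theory on the linear response formula
\begin{equation}
F(t)=1-\delta^2\Ci(t)+{\cal O}(\delta^3),
\label{eq:LR}
\end{equation}
where $\Ci$ is the twice integrated autocorrelation function of the perturbation and $\hbar=1$. The remainder is not uniform in time or in system size. To go further they assumed that higher correlations of a mixing system split into pairs, and obtained
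\begin{equation}
F(t)\simeq e^{-\delta^2\Ci(t)},\qquad \Ci(t)\propto t,
\label{eq:ELR}
\end{equation}
together with $F_{\rm P}\simeq F^2$ for the purity fidelity of a composite system.

For a chain of $L$ spins, all of them perturbed, the two statements are far apart. Since $\Ci\sim Lt$, formula (\ref{eq:LR}) is informative only while $\delta^2t\ll1/L$. The law (\ref{eq:ELR}) is expected to last until $F$ reaches the inverse Hilbert space dimension, that is, until $\delta^2t\sim1$ \cite{PSZ,Long}. By then a single light cone contains of the order of $\delta^2t^2\gg1$ golden rule transitions, and locality gives no reason to treat them as independent.

Existing derivations do not reach this regime. There are exact results for Gaussian random matrices \cite{SS}, and Erd\H os, Henheik and Kolupaiev \cite{EHK} proved exponential decay for $t\lesssim\delta^{-2}$ for deformed Wigner matrices. These are mean-field models. Exponential decay is also established for random circuits \cite{DHB}, but there the gates are drawn afresh at every step. For general local dynamics, cluster expansions control the logarithm of the echo for times of order one \cite{WA}, and Lieb--Robinson bounds control local errors in one dimension while $\delta t^2\ll1$ \cite{TFC}. We know of no proof of (\ref{eq:ELR}) on the scale $\delta^{-2}$ for a periodically driven chain with local interactions, fixed local dimension and an extensive static perturbation.

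Here we give such a proof for the disordered dual-unitary circuits of Bertini, Kos and Prosen \cite{BKP18,BKP19,BKP21}. We use several known tools, reviewed in Ref.~\cite{BCP}: the exchange of space and time \cite{Akila}, the folded network \cite{Banuls}, the disorder-averaged spatial transfer matrix \cite{BKP18,BKP21}, solvable initial states \cite{Piroli}, and the maximal speed of operator fronts \cite{CL}. Contraction estimates for such circuits also appear in recent work on projected ensembles \cite{AH}. Refs.~\cite{BKP18,BKP21} study the unperturbed transfer matrix at fixed $t$. For the echo we need a spectral gap that is uniform in $t$ and that survives a perturbation whose generator has norm $\delta t\gg1$. Our main step is to show that the disorder acts effectively at the front of an operator, and that the part of the perturbation which can displace the front has norm only $\delta\sqrt t$.

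Section 2 contains the general result and its proof. Section 3 treats purity fidelity, and section 4 gives explicit models.

\section{General theory of fidelity: from linear response to all orders}

Consider a ring of an even number $L$ of sites of dimension $q$. A two-site unitary $G$ is {\em dual-unitary} if the matrix
\begin{equation}
\bra{\beta,\beta'}\tilde G\ket{\alpha,\alpha'}:=\bra{\alpha',\beta'}G\ket{\alpha,\beta}
\end{equation}
is unitary too. Fix such a gate, and let $B_s$ be the product of its copies on the bonds $(x,x+1)$ with $x\equiv s \pmod 2$. Each site carries a pair of random one-site unitaries $(u_x^0,u_x^1)$. The pairs are independent, identically distributed, and drawn once for all times. Write $u_x^s=u_x^{s\bmod 2}$ and $R_s=\bigotimes_xu_x^s$.

The perturbation is $V=\sum_xv_x$, where $v$ is a traceless hermitian matrix with $\|v\|\le1$. The propagator for $t\ge1$ steps and the echo operator are
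\begin{equation}
U_\delta(t)=B_tR_{t-1}e^{-i\delta V}\cdots B_1R_0e^{-i\delta V},\qquad
M_\delta(t)=U_0(t)^\dagger U_\delta(t).
\end{equation}
Ref.~\cite{PSZ} uses the adjoint of $M_\delta$, which gives the same fidelity $F=|\ave{M_\delta(t)}|^2$. We allow two choices of the expectation $\ave{\bullet}$:
\begin{itemize}
\item[(i)] the normalized trace, which describes random initial states;
\item[(ii)] a {\em pair state} $\psi$, the product of the vectors $q^{-1/2}\sum w_{\beta\alpha}\ket{\alpha,\beta}$ over the bonds with even $x$, where $w$ is a fixed unitary.
\end{itemize}
In both cases (\ref{eq:LR}) holds at fixed $t$ and $L$, with
\begin{equation}
\Ci=\ave{\Sigma^2}-\ave{\Sigma}^2,\qquad \Sigma=\sum_{s=0}^{t-1}U_0(s)^\dagger VU_0(s).
\end{equation}

Our only hypothesis concerns a single gate. Put $\Ad(g)O=gOg^\dagger$ and
\begin{equation}
\cA=\{\tilde G(O\otimes\one)\tilde G^\dagger:\tr O=0\},\qquad
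\cA'=\{\tilde G^\dagger(O\otimes\one)\tilde G:\tr O=0\}.
\end{equation}
Taking $(u,u')=(u^0,u^1)$ or $(u^1,u^0)$ in
\begin{equation}
\Ad(u^T\otimes u')\cA,\qquad \Ad(u^\dagger\otimes\bar u')\cA'
\label{eq:spaces}
\end{equation}
gives four random subspaces. We require that {\em none of them contains a fixed nonzero matrix with probability one}. Equivalently, their Hilbert--Schmidt orthogonal projectors $\Pi$ satisfy
\begin{equation}
\|\E\,\Pi\|\le\gamma^2\quad\mbox{for some }\gamma<1,
\label{eq:N}
\end{equation}
where $\E$ is the disorder average. Section 4 shows that arbitrarily weak disorder achieves this for every interacting gate.

\medskip\noindent{\bf Theorem.} {\em Assume (\ref{eq:N}) and let $k\ge1$ be an integer. There are $c,K>0$, depending only on $q$, $\gamma$ and $k$, such that for $\delta^2t\le c$ and $L\ge Kt$}
\begin{equation}
\left|\,\ln\E\,F(t)^k+k\,\delta^2\,\E\,\Ci(t)\right|\le K L\,(\delta^2t)^{3/2}.
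\label{eq:main}
\end{equation}

We prove a more general statement, which will also cover purity fidelity. Place several chains obeying (\ref{eq:N}) side by side, all in states of type (i) or all in states of type (ii). Their disorder is independent and identically distributed in $x$, but may be correlated between the chains in any way. We regard this ladder as one dual-unitary chain whose sites, the rungs, have dimension $Q$. Let $U_\delta$ and $U'_\delta$ be its propagators with traceless hermitian rung perturbations $v$ and $v'$ of norm at most $\nu$. Set
\begin{equation}
A=\ave{U'_\delta(t)^\dagger U_\delta(t)},\qquad \tau=\delta^2t,
\end{equation}
and let $A_2$ be the coefficient of $\delta^2$ in the Taylor series of $\E A$. We shall show that
\begin{equation}
\E A=\exp\left\{\delta^2A_2+{\cal O}(L\tau^{3/2})\right\},\qquad |A_2|\le KLt,
\label{eq:master}
\end{equation}
for $\tau\le c$ and $L\ge Kt$. From here on, constants depend only on $Q$, $\gamma$ and $\nu$, and may change from line to line.

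To obtain the theorem, take $2k$ identical chains. Let $v$ perturb the first $k$ of them and $v'$ the other $k$. Then $A=F^k$, and $A_2=-k\,\E\Ci$ by (\ref{eq:LR}).

The ladder satisfies (\ref{eq:N}) with the same $\gamma$. Indeed, its space $\cA\oplus\mathbb{C}\one$ is the tensor product of the corresponding spaces of the chains. Decompose two-rung matrices according to the set $S$ of chains on which they are traceless, being the identity on the others. Then $\Pi$ vanishes on the block $S=\emptyset$. On any other block it equals $\bigotimes_{j\in S}\Pi^{(j)}$, which is bounded above by any one of its factors. The same applies to $\cA'$.

\subsection{Echo dynamics read along the chain}

Cut the world line of each site into {\em legs} $s=0,\ldots,t$, with leg $s$ lying between $B_s$ and $B_{s+1}$. For $s<t$ it carries $u^s_xe^{-i\delta v}$. On leg $t$ we insert $u_x^t$ in both propagators, which leaves $A$ unchanged. Now superimpose the network of $U_\delta$ on the complex conjugate of the network of $U'_\delta$. Every leg then has two indices, so the legs of one site carry the space of matrices on $(\mathbb{C}^Q)^{\otimes(t+1)}$.

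We give this space the Schatten norms $\|\cdot\|_p$ of the normalized trace, and write $\Omega$ for the identity matrix, a unit vector. Adjoints, projectors and norms of linear maps refer to the scalar product of $\|\cdot\|_2$. Contracting the network from left to right gives
\begin{equation}
A=\Tr(\cG_L\cW_L\cdots\cG_1\cW_1),
\label{eq:dual}
\end{equation}
with the following maps.

The bond map $\cG_x$ applies $\Ad(\tilde G)$ to every pair of legs $(s-1,s)$ with $s\equiv x$ and $1\le s\le t$. If leg $t$ is unpaired, it undergoes the erasure $O\mapsto(\tr O/Q)\one$. If leg $0$ is unpaired, it undergoes the same erasure in case (i), and $\Ad(w)$ in case (ii). The final trace supplies a factor $Q$ on every second bond and the initial state a factor $1/Q$, so (\ref{eq:dual}) has no prefactor.

The site map $\cW_x$ acts on each leg separately. A leg with $s\not\equiv x$ is traversed forward in time and contributes $O\mapsto ue^{-i\delta v}Oe^{i\delta v'}u^\dagger$, with $u=u_x^s$. The other legs are traversed backward, so $ue^{-i\delta v}$ and $ue^{-i\delta v'}$ are replaced by their transposes. Hence
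\begin{equation}
\cW_x=\cW_x^0\,e^{-i\delta\cM_x},\qquad \cM_x=\sum_{s=0}^{t-1}m_s,\qquad m_s(O)=g_sO-Og_s'.
\end{equation}
Here $\cW^0_x$ is a product of maps $\Ad(u)$ and $\Ad(u^T)$. The matrix $g_s$ acts on leg $s$ and equals $v$ or $\bar uv^Tu^T$, and $g'_s$ is obtained in the same way from $v'$. Each $m_s$ is self-adjoint, has norm at most $2\nu$, and maps $\one$ to a traceless matrix.

Different sites are independent, so
\begin{equation}
\E A=\Tr\T^{N},\qquad \T=\cG_2\,(\E\cW_2)\,\cG_1\,(\E\cW_1),\qquad N=L/2.
\end{equation}
The maps $\cG_x$, $\cW_x$ and their adjoints consist of multiplications by unitaries and normalized partial traces. They are therefore contractions in every $\|\cdot\|_p$. Moreover $\cG_x$, $\cW^0_x$ and their adjoints fix $\Omega$.

\subsection{Operator fronts and the spectral gap}

Say that a matrix has its {\em front} at $\ell$ if it is the identity on all legs above $\ell$ and has vanishing partial trace over leg $\ell$. Let $P_\ell$ project onto such matrices. These projectors are mutually orthogonal, and
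\[
P^\perp:=1-\ket\Omega\bra\Omega=\sum_{\ell=0}^tP_\ell=P_x^\uparrow+P_x^\downarrow,\qquad
P_x^\uparrow=\sum_{\ell\not\equiv x}P_\ell,\quad P_x^\downarrow=\sum_{\ell\equiv x}P_\ell .
\]
We call the two kinds of front {\em rising} and {\em falling} at bond $x$. Note that $P^\downarrow_{x+1}=P_x^\uparrow$.

\subsubsection{Motion of the front.}

The partial trace of $\tilde G(O\otimes\one)\tilde G^\dagger$ over its upper leg has the entries
\[
\sum_{\alpha_1,\alpha_2}O_{\alpha_1\alpha_2}\bra{\alpha_2,\beta_2}G^\dagger G\ket{\alpha_1,\beta_1}=\delta_{\beta_1\beta_2}\tr O .
\]
So every element of $\cA$ has vanishing partial trace over the upper leg. This says that $\Ad(\tilde G)(O\otimes\one)$ is orthogonal to $O'\otimes\one$ for all traceless $O,O'$, and so the same holds for $\cA'$.

A rising front at $\ell<t$ is the lower leg of a gate whose upper leg carries $\one$. The map $\cG_x$ puts the legs $(\ell,\ell+1)$ into $\cA$. The front thus moves to $\ell+1$ and is again rising at bond $x+1$. A rising front at $\ell=t$ is annihilated by the erasure. Consequently
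\begin{equation}
P^\downarrow_{x+1}\cG_xP^\uparrow_x=0 .
\label{eq:oneway}
\end{equation}
A falling front is the upper leg of a gate, or the unpaired leg $0$. Its image has a component with front $\ell-1$, which is still falling, and one with front $\ell$, which is now rising. Either component may vanish.

The maps $\cW^0_x$ do not move fronts. At $\delta=0$ a front can therefore fall at most $t$ times, turn once, and rise at most $t$ times before it is annihilated. Any $2t+2$ consecutive unperturbed factors $\cG_x\cW^0_x$ thus multiply to $\ket\Omega\bra\Omega$, a familiar property of these circuits \cite{Piroli,BCP}. In particular, with $\T_0=\T|_{\delta=0}$,
\begin{equation}
\T_0^{\,t+1}=\ket\Omega\bra\Omega .
\label{eq:nil}
\end{equation}
This relaxation takes of the order of $t$ steps. We need one which takes a bounded number of steps, and which persists for $\delta\ne0$.

\subsubsection{The perturbation seen from the front.}

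The norm of $\cM=\cM_x$ is of order $t$, but most of $\cM$ acts behind the front. Define
\[
\cM^\circ=\sum_\ell P_\ell\sum_{s\le\ell-2}m_s .
\]
This map is self-adjoint, because $m_s$ commutes with $P_\ell$ for $s<\ell$.

Let $E_s$ project onto the matrices which are the identity on leg $s$ and above. A term $m_s$ with $s\le\ell$ cannot raise a front at $\ell$, while $m_sE_s=P_sm_sE_s$. So the part of $\cM$ which raises the front, or creates one from $\Omega$, is ${\cal R}=\sum_sm_sE_s$. By self-adjointness, with $m_{-1}=m_t=0$,
\[
\cM-\cM^\circ={\cal R}+{\cal R}^\dagger+\sum_\ell P_\ell(m_{\ell-1}+m_\ell)P_\ell .
\]
The $t$ terms of ${\cal R}$ have orthogonal ranges, so $\|{\cal R}\|\le2\nu\sqrt t$. (Creation operators on the monotone Fock space \cite{Muraki} are bounded for the same reason.) The last sum is block diagonal and has norm at most $4\nu$. For the unitary map $\cW_x^\circ=\cW^0_xe^{-i\delta\cM_x^\circ}$, Duhamel's formula now gives
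\begin{equation}
\|\cW_x-\cW_x^\circ\|\le|\delta|\,\|\cM_x-\cM_x^\circ\|\le8\nu\sqrt\tau .
\label{eq:replace}
\end{equation}
The map $\cW^\circ_x$ fixes $\Omega$ and commutes with every $P_\ell$. On the range of $P_\ell$ it acts as $\cW_x^0$ on leg $\ell-1$ and above, and as some unitary map on the lower legs. That last map need not be close to the unperturbed one.

\subsubsection{Contraction by the disorder.}

Write $\bar\cW_x=\E\cW^\circ_x$. We claim that
\begin{equation}
\|\bar\cW_{x+1}\cG_xP^\uparrow_x\|\le\gamma,\qquad \|P^\downarrow_{x+1}\cG_x\bar\cW_x\|\le\gamma .
\label{eq:contract}
\end{equation}
Let $\ell<t$ be rising. The range of $\cW^\circ_{x+1}\cG_xP_\ell$ lies in the space of matrices which are arbitrary below $\ell$, are the identity above $\ell+1$, and belong to
\[
\Ad\big((u_{x+1}^{\ell})^T\otimes u_{x+1}^{\ell+1}\big)\cA
\]
on the legs $(\ell,\ell+1)$. Let $\hat\Pi$ project onto the sum of these spaces over rising $\ell$. They lie in the mutually orthogonal ranges of the $P_{\ell+1}$, so (\ref{eq:N}) gives $\|\E\hat\Pi\|\le\gamma^2$. For unit vectors $X,Y$,
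\[
|\bra Y\bar\cW_{x+1}\cG_xP_x^\uparrow\ket X|\le\E\|\hat\Pi Y\|_2\le\bra Y\E\hat\Pi\ket Y^{1/2}\le\gamma .
\]
This is the first bound. The adjoint of the second map in (\ref{eq:contract}) is $\bar\cW_x^\dagger\cG_x^\dagger P_x^\uparrow$. The same argument applies to it with the second subspace in (\ref{eq:spaces}).

Now consider $\cG_j\bar\cW_j\cdots\cG_1\bar\cW_1P^\perp$ and insert $P_x^\uparrow+P_x^\downarrow$ just before each $\cG_x$. These projectors commute with all the maps $\bar\cW$. By (\ref{eq:oneway}) only $j+1$ terms survive: the front falls at the bonds $x\le y$ and rises at the bonds $x>y$, for some $0\le y\le j$. Use the second bound in (\ref{eq:contract}) for $1\le x<y$, and the first for $y<x<j$. No factor is used twice, and at least $j-2$ bounds are applied. Therefore
\begin{equation}
\|\cG_j\bar\cW_j\cdots\cG_1\bar\cW_1P^\perp\|\le(j+1)\gamma^{j-2}.
\end{equation}

Choose $n_0$, depending only on $\gamma$, so that the right side is at most $1/4$ for $j=2n_0$. Let $\D=P^\perp\T P^\perp$. All factors are contractions, so (\ref{eq:replace}) gives
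\[
\|\D^{n_0}\|\le\tfrac14+16\nu n_0\sqrt\tau\le\tfrac12
\]
for $\tau\le c$. With $\theta=2^{-1/n_0}$ we obtain the required estimate, uniform in $t$:
\begin{equation}
\|\D^n\|\le2\theta^n\qquad(n\ge0,\ \tau\le c).
\label{eq:gap}
\end{equation}

\subsection{The leading eigenvalue}

Introduce the amplitudes of first return to $\Omega$,
\begin{equation}
b_1=\bra\Omega\T\ket\Omega,\qquad
b_n=\bra\Omega\T P^\perp\D^{n-2}P^\perp\T\ket\Omega\quad(n\ge2).
\end{equation}
We first expand them in $\delta$, with remainders controlled by $\tau$ alone.

Under the normalized trace, $\sum_sg_s$ is a sum of $t$ independent, centred and bounded random variables. Hoeffding's inequality gives $\|\sum_sg_s\|_p\le K_p\sqrt t$ for every finite $p$, and likewise for $g'_s$. By H\"older's inequality, $\|\cM X\|_p\le K_{p,p'}\sqrt t\,\|X\|_{p'}$ whenever $p'>p$. Each derivative with respect to $\delta$ inserts one factor $\cM$ between contractions. Hence, for all real $\delta$,
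\begin{equation}
\|(\partial_\delta^j\T)X\|_p\le Kt^{j/2}\|X\|_{2p}\qquad(j\le3,\ p=2,8),
\label{eq:deriv}
\end{equation}
and the same holds for $\T^\dagger$.

Let $\xi$ and $\eta$ be the derivatives of $\T\Omega$ and $\T^\dagger\Omega$ at $\delta=0$. Both are orthogonal to $\Omega$, since $\bra\Omega\cM\ket\Omega=0$, and both have $\|\cdot\|_8\le K\sqrt t$. Taylor's theorem and (\ref{eq:deriv}) give
\begin{equation}
b_1=1+\delta^2\kappa_1+{\cal O}(\tau^{3/2}),\quad
P^\perp\T\Omega=\delta\xi+{\cal O}(\tau),\quad
P^\perp\T^\dagger\Omega=\delta\eta+{\cal O}(\tau),
\label{eq:b1}
\end{equation}
with $|\kappa_1|\le Kt$ and the last two errors measured in $\|\cdot\|_2$.

Next we replace $\D$ by $\D_0=\D|_{\delta=0}$. The matrix $X_j=\D_0^j\xi=\T_0^j\xi$ satisfies $\|X_j\|_2\le K\sqrt t\,\theta^j$ by (\ref{eq:gap}), and $\|X_j\|_8\le K\sqrt t$ by contractivity. Thus
\[
\|X_j\|_4\le\|X_j\|_2^{1/3}\|X_j\|_8^{2/3}\le K\sqrt t\,\theta^{j/3}.
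\]
By (\ref{eq:deriv}), $\|(\D-\D_0)X_j\|_2\le K\sqrt\tau\,\|X_j\|_4$. Telescoping gives
\[
\|(\D^n-\D_0^n)\xi\|_2\le\sum_{j<n}\|\D^{n-1-j}\|\,\|(\D-\D_0)X_j\|_2\le K\sqrt{\tau t}\;n\,\theta^{n/3}.
\]
For $n\ge2$ put $\kappa_n=\bra\eta\D_0^{n-2}\ket\xi$. We have shown that
\begin{equation}
b_n=\delta^2\kappa_n+{\cal O}(\tau^{3/2}n\theta^{n/3}),\qquad
|b_n|\le K\tau\theta^n,\qquad|\kappa_n|\le Kt\theta^n .
\label{eq:bn}
\end{equation}

For $|z|>\theta$ the Schur complement formula reads
\begin{equation}
\det(z-\T)=\det{}_{\Omega^\perp}(z-\D)\,\Big(z-\sum_{n\ge1}b_nz^{1-n}\Big),
\label{eq:schur}
\end{equation}
and the first factor does not vanish. Put $r=\sqrt\theta$. For $|z|\ge r$ the sum in (\ref{eq:schur}) equals $1+{\cal O}(\tau)$, and its derivative is ${\cal O}(\tau)$. Every eigenvalue with $|z|\ge r$ therefore lies within $K\tau$ of $1$. For small $c$, Rouch\'e's theorem on the circle $|z-1|=(1-r)/2$ shows that there is exactly one such eigenvalue $\lambda$, and that it is simple. By (\ref{eq:b1}) and (\ref{eq:bn}),
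\begin{equation}
\lambda=\sum_nb_n+{\cal O}(\tau^2)=1+\delta^2\kappa+{\cal O}(\tau^{3/2}),\qquad
\kappa=\sum_n\kappa_n={\cal O}(t).
\label{eq:lambda}
\end{equation}
Decreasing $c$ if necessary, we have $|\lambda|\ge\sqrt r$.

It remains to bound the other eigenvalues $z$, which all satisfy $|z|<r$. From (\ref{eq:nil}) and $\|\T-\T_0\|\le K|\delta|t$, the map $\T^{t+1}$ is within $K|\delta|t^2$ of an orthogonal projector. So $z^{t+1}$ is within that distance of $0$ or of $1$. Since $|z^{t+1}-1|\ge1-r$, both alternatives imply $|z|^{t+1}\le K|\delta|t^2$, with a larger $K$. There are fewer than $Q^{2t+2}$ such eigenvalues, and therefore
\begin{equation}
\left|\lambda^{-N}\Tr\T^N-1\right|\le Q^{2t+2}\,(K|\delta|t^2)^3\,r^{N/2-3(t+1)}\le|\delta|^3
\label{eq:trace}
\end{equation}
once $L/t$ exceeds a suitable constant.

Equations (\ref{eq:lambda}) and (\ref{eq:trace}) give $\E A=\exp\{N\kappa\delta^2+{\cal O}(N\tau^{3/2})\}$. Letting $\delta\to0$ at fixed $t$ and $L$ identifies $A_2=N\kappa$. This proves (\ref{eq:master}) and the theorem.

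\subsection{Time scales, saturation and fluctuations}

Suppose that $\E\Ci\simeq2\sigma Lt$ with $\sigma>0$, as in the explicit cases of section 4.

({\bf a}) {\em Range of linear response.} The relative error of the exponent in (\ref{eq:main}) is ${\cal O}(\sqrt\tau)$, whatever the value of $F$. The condition $1-F\ll1$ of Ref.~\cite{PSZ} is replaced by the condition that the loss of fidelity {\em per site} be small.

({\bf b}) {\em Saturation.} Let ${\cal N}=q^L$. The average fidelity of a uniformly random pure state is $({\cal N}F+1)/({\cal N}+1)$, where $F$ refers to the trace \cite{review}. For small $c$ we have $\E F\ge e^{-KL\tau}\ge{\cal N}^{-1/2}$. So the law for $\E F$ also holds for random pure states, with a relative correction of at most ${\cal N}^{-1/2}$. Their fidelity cannot fall below $1/({\cal N}+1)$ on average, so exponential decay must end by the saturation time $t_*\simeq\ln q/(2\sigma\delta^2)$. The range $t\le c/\delta^2$ is thus the largest possible, up to the constant.

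({\bf c}) {\em Fluctuations.} The cases $k=1,2$ give
\[
\E F^2/(\E F)^2\le\exp(KL\tau^{3/2}).
\]
If $L\tau^{3/2}\to0$, Chebyshev's inequality shows that $F\,e^{\delta^2\E\Ci}\to1$ in probability. In this range, which includes the limit $L\to\infty$ at fixed $L\delta^2t$, the exponential law holds for a typical sample without averaging.

\section{Purity fidelity}

Take two chains, labelled $1$ and $2$, which satisfy (\ref{eq:N}) and are uncoupled at $\delta=0$. Their disorder may be independent or identical. Let $v=v_{12}$ couple them on each rung, and start from a product $\psi=\psi_1\otimes\psi_2$ of pair states. The purity fidelity is
\[
F_{\rm P}=\tr\rho_1^2,\qquad\rho_1={\rm tr}_2\,M_\delta\ket\psi\bra\psi M_\delta^\dagger .
\]
Since $U_0$ is a product operator, $F_{\rm P}$ is also the purity of chain $1$ under the coupled forward evolution. The linear response formula of Ref.~\cite{PSZ} is
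\begin{equation}
F_{\rm P}=1-2\delta^2(\Ci-\Di)+{\cal O}(\delta^3),
\label{eq:LRP}
\end{equation}
where, with $p_j=\ket{\psi_j}\bra{\psi_j}$,
\[
\Di=\|p_1(1-p_2)\Sigma\psi\|^2+\|(1-p_1)p_2\Sigma\psi\|^2 .
\]

Introduce copies $1',2'$ with the same disorder, and let $S$ exchange the chains $1$ and $1'$. It leaves $\psi\otimes\psi$ invariant, so
\[
F_{\rm P}=\bra{\psi\otimes\psi}\,(U_\delta^{\otimes2})^\dagger\,(SU_\delta^{\otimes2}S)\,\ket{\psi\otimes\psi}.
\]
The two propagators here belong to the same unperturbed ladder of four chains. Their rung perturbations are $v_{12}+v_{1'2'}$ and $v_{1'2}+v_{12'}$. Thus $F_{\rm P}$ is an amplitude of the form $A$. Equations (\ref{eq:master}) and (\ref{eq:LRP}) give, for $\tau\le c$ and $L\ge Kt$,
\begin{equation}
\left|\,\ln\E F_{\rm P}+2\delta^2\,\E(\Ci-\Di)\right|\le KL\tau^{3/2}.
\label{eq:purity}
\end{equation}

Suppose that $v$ is a pure coupling, that is, a sum of products of traceless matrices. In an unperturbed chain every traceless one-site observable has zero expectation up to time $t$. Indeed, in (\ref{eq:dual}) the other sites multiply to $\ket\Omega\bra\Omega$, which leaves the normalized trace of the observable. Hence $\Di=0$, and
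\begin{equation}
\ln\E F_{\rm P}=2\ln\E F+{\cal O}(L\tau^{3/2}).
\end{equation}
This is a quantitative form of the relation $F_{\rm P}\simeq F^2$ predicted in Ref.~\cite{PSZ}.

\section{Examples}

\subsection{Arbitrary interacting gates}

Let the support of the law of $(u^0,u^1)$ contain an open subset of $SU(q)\times SU(q)$, however small. Then (\ref{eq:N}) holds unless $G$ is a swap multiplied by one-site unitaries.

To see this, suppose that $X\ne0$ lies almost surely in $\Ad(u^T\otimes u')\cA$. Then $\Ad(g)X\in\cA$ for an open set of $g\in SU(q)\otimes SU(q)$, and by analyticity for all of them. So $\cA$ contains a nonzero subspace invariant under this group. We know that
\[
\cA\subset(\one\otimes\mathfrak{sl}_q)\oplus(\mathfrak{sl}_q\otimes\mathfrak{sl}_q).
\]
The two summands are irreducible, of dimensions $q^2-1$ and $(q^2-1)^2$. Since $\dim\cA=q^2-1$, we must have $\cA=\one\otimes\mathfrak{sl}_q$. Then $\tilde G$ is a swap times one-site unitaries, and so is $G$. The argument for $\cA'$ is the same.

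For the trace state, the correlations in $\Ci$ vanish off the light rays, and along the rays they are products of one-site channels \cite{BKP19}. The exponent in (\ref{eq:main}) is therefore explicit. For example, if $u^0$ and $u^1$ are independent and Haar distributed, only coinciding points survive the average, and $\E\Ci=Lt\,\tr v^2/q$.

\subsection{The kicked Ising chain}

Let $X,Y,Z$ now denote Pauli matrices, and consider the self-dual kicked Ising chain \cite{Akila,BKP18}
\begin{equation}
U_{\rm KI}=e^{i\frac\pi4\sum_xX_x}\,e^{-i\frac\pi4\sum_xZ_xZ_{x+1}}\,e^{-i\sum_xh_xZ_x}.
\end{equation}
The fields $h_x$ are independent, with any common law which is not concentrated at a single point modulo $\pi/2$. The perturbation is the uniform shift $h_x\to h_x+\delta$. The initial state is either the trace or the state $\ket+^{\otimes L}$ with $X_x=1$ on every site. For purity fidelity we take two such chains in the state $\ket+^{\otimes L}$, coupled by $v=Z\otimes Z$.

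\subsubsection{Reduction to the general theory.}

We use the brickwork form of Refs.~\cite{GL,BKP19}. Put $I=e^{-i\frac\pi4Z\otimes Z}$ and
\[
G=I\,(e^{i\frac\pi4X}\otimes e^{i\frac\pi4X})\,I,\qquad u_x^0=u_x^1=e^{-ih_xZ},\qquad v=Z .
\]
For spin values $\pm1$,
\[
\bra{\alpha',\beta'}G\ket{\alpha,\beta}=\tfrac i2\,e^{-i\frac\pi4(\alpha\beta+\alpha'\beta'+\alpha\alpha'+\beta\beta')},
\]
so $\tilde G=G$. Let $I_s$ be the product of the gates $I$ on the bonds of $B_s$. Then $U_0(t)=I_tU_{\rm KI}^tI_0^{-1}$, and likewise with shifted fields. The two echo operators are thus conjugate by $I_0$. Finally, $I_0\ket+^{\otimes L}$ is a pair state with $w_{\beta\alpha}=2^{-1/2}e^{-i\pi\alpha\beta/4}$.

Conjugating the Pauli matrices through the three factors of $G$ gives
\[
\cA=\cA'={\rm span}\{\one\otimes X,\;X\otimes Z,\;X\otimes Y\}.
\]
The disorder rotates $X$ and $Y$ on both legs by the angle $\pm2h$. The three spanning vectors remain in three fixed, mutually orthogonal subspaces. Each spans the same line for $h$ and $h'$ only if $h-h'\in\frac\pi2\mathbb{Z}$. Hence (\ref{eq:N}) holds.

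The correlations are elementary. For $1\le s\le t<L/4$,
\[
Z_x(s):=U_{\rm KI}^{-s}Z_xU_{\rm KI}^s=Z_{x-s}\,O_{x,s}\,Z_{x+s},
\]
with $O_{x,s}$ supported strictly between the two ends. This follows by induction: the kick turns each outermost $Z$ into $\pm Y$, and the Ising gate then places a $Z$ on the next site. For two distinct space-time points, one of the two intervals has an end outside the other. The product of the two operators has a tensor factor $Z$ there, so its expectation vanishes in both initial states. Also $\ave{Z_x(s)}=0$ and $Z_x(s)^2=\one$.

Therefore $\Ci=Lt$ for every sample, both for one chain and for the coupled pair, and $\Di=0$. For $\delta^2t\le c$ and $L\ge Kt$ we obtain
\begin{equation}
\ln\E F=-L\delta^2t\,\{1+{\cal O}(\sqrt\tau)\},\qquad
\ln\E F_{\rm P}=-2L\delta^2t\,\{1+{\cal O}(\sqrt\tau)\}.
\label{eq:KI}
\end{equation}

\subsubsection{Exact exponents at finite $\delta^2t$.}

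In this model the correction in (\ref{eq:KI}) disappears at weak coupling. {\em Fix $\tau\in(0,c]$ and let $t\to\infty$ with $\delta^2=\tau/t$. Then, uniformly in $L\ge Kt$,}
\begin{equation}
\frac1L\ln\E F\to-\tau,\qquad\frac1L\ln\E F_{\rm P}\to-2\tau .
\label{eq:exact}
\end{equation}

To prove this, fix $n$ and a sample of the fields, and consider
\[
A^{(n)}=\bra\Omega\cG_{2n}\cW_{2n}\cdots\cG_1\cW_1\ket\Omega
\]
for the ladder which represents $F$ or $F_{\rm P}$. By the argument leading to (\ref{eq:nil}), this is the amplitude of a long ring in which only the sites $1,\ldots,2n$ are perturbed. In the trace state its second order term is $-\frac12\delta^2\ave{(\Sigma-\Sigma')^2}$, with the sums restricted to those sites. The difference of the two rung perturbations consists of $\chi$ distinct products of $Z$'s, where $\chi=2$ for $F$ and $\chi=4$ for $F_{\rm P}$. The orthogonality shown above gives, for the trace state at fixed $t$,
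\begin{equation}
A^{(n)}=1-n\chi\,\delta^2t+{\cal O}(\delta^3).
\label{eq:strip}
\end{equation}

Now read the network of $A^{(n)}$ in the time direction. It is a strip of $2n$ sites whose two end sites are erased at every second step. Two steps define a matrix $\mathbb{S}_\delta$ which is analytic in $\delta$ and independent of $t$ and of the initial state. The argument for (\ref{eq:nil}), with space and time exchanged, shows that $\mathbb{S}_0$ has a simple eigenvalue $1$ and that all its other eigenvalues vanish. Analytic perturbation theory for this fixed matrix gives, in a complex neighbourhood of $\delta=0$,
\[
A^{(n)}=\zeta(\delta)\,\mu(\delta)^{\lfloor t/2\rfloor}+{\cal O}(2^{-t}),\qquad\zeta(0)=\mu(0)=1 .
\]
Here the constants may depend on $n$ and on the sample. The analytic function $\zeta$ depends on the initial state and on the parity of $t$, but the eigenvalue $\mu$ does not. Comparing Taylor coefficients with (\ref{eq:strip}) at large $t$ gives $\mu=1-2n\chi\delta^2+{\cal O}(\delta^3)$. Hence $A^{(n)}\to e^{-n\chi\tau}$ for either type of initial state.

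Since $|A^{(n)}|\le1$, dominated convergence gives $a_n:=\bra\Omega\T^n\ket\Omega\to e^{-n\chi\tau}$. Decomposition by first return yields
\[
a_n=\sum_{j=1}^nb_j\,a_{n-j},\qquad a_0=1 .
\]
By induction, $b_1\to e^{-\chi\tau}$ and $b_j\to0$ for every $j\ge2$. The uniform bound in (\ref{eq:bn}) lets us pass to the limit in $\lambda=\sum_jb_j\lambda^{1-j}$. So $\lambda\to e^{-\chi\tau}$, and (\ref{eq:trace}) gives (\ref{eq:exact}).

\section{Summary and discussion}

We have proved that the linear response formulae of Ref.~\cite{PSZ} determine the logarithms of the mean fidelity and of the mean purity fidelity in disordered dual-unitary chains. The error per site is of order $(\delta^2t)^{3/2}$, and the result holds up to a fixed fraction of the saturation time. For kicked Ising chains the exponents are asymptotically exact in this whole range. The local dimension is fixed, the dynamics is periodic, and the perturbation is static and extensive. The factorization hypothesis on correlations of all orders has been replaced by condition (\ref{eq:N}) on a single gate.

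Two facts are responsible. When the echo is read along the chain, quenched disorder contracts every non-trivial operator at its front, at a rate independent of the duration of the echo. The perturbation may change the operator completely behind the front, but it displaces the front only with amplitude $\delta\sqrt t$.

The result has definite limits. The proof needs both evolutions to be dual-unitary, which is why the perturbation acts on single sites or rungs. The constant $c$ decreases as the disorder is weakened, and we say nothing about clean chains or about times $t\gg L$. For $L\tau^{3/2}\gg1$ we determine disorder averages, which bound the fidelity of a typical sample only from above. The crossover to saturation at larger $\delta^2t$, and perturbations which break dual unitarity, remain open.

\end{document}
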